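\documentclass{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\newcommand\R{\mathbb R}
\newcommand\dx{\,dx}
\newcommand\dt{\,dt}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator\BV{BV}
\DeclareMathOperator\loc{loc}
\DeclareMathOperator\tr{tr}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title[The relativistic heat equation]{Time regularity and variational structure of the relativistic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
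We prove that the solution of the relativistic heat equation in $\R^n$ has bounded variation in space and time for $t>0$, whatever the nonnegative integrable initial datum, and that its singular part travels at the speed of light. We work with weak solutions defined by a single identity that contains no time derivative of the solution. These satisfy a comparison principle, and they coincide with entropy solutions and with variational solutions. It follows that Brenier's transport scheme converges to the entropy solution, also in the presence of vacuum. We also show that the fundamental solution exists and is unique.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the relativistic heat equation
\begin{equation}\label{RHE}
 \partial_t u=\div\bigg(\frac{u\,Du}{\sqrt{u^2+|Du|^2}}\bigg)\quad\text{in }Q=\R^n\times(0,\infty),
\end{equation}
where $u\ge0$, $n\ge1$, and the diffusivity and the speed of light are normalized to one. It was proposed by Rosenau \cite{Ros} as a diffusion with finite speed of propagation. The flux is bounded by $u$, and solutions can carry moving discontinuities for all time \cite{ACMM}. Thus $Du$ is in general only a measure. We refer to \cite{Survey} for background.

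The equation has been approached from two sides. Andreu, Caselles and Maz\'on \cite{ACM05} proved existence and uniqueness of entropy solutions for data in $L^1\cap L^\infty$. These satisfy an infinite family of inequalities, which allows a doubling of variables. Brenier \cite{Bre} instead derived \eqref{RHE} formally as the gradient flow of $\int u\log u\dx$ for the transport cost
\begin{equation}\label{cost}
 c(v)=1-\sqrt{1-|v|^2}\ \text{ if }|v|\le1,\qquad c(v)=\infty\ \text{ if }|v|>1,
\end{equation}
by means of a scheme of Jordan--Kinderlehrer--Otto type \cite{JKO}.

Each approach leaves a basic question. The first is whether $\partial_tu$ is a measure, which is needed to speak of fronts and their speed. This was proved in \cite{ACM08,Cas} under additional assumptions on the initial datum, and Caselles \cite{Cas} analysed the fronts of solutions that have this regularity. The estimate of B\'enilan and Crandall \cite{BC} does not apply, since the operator is homogeneous of degree one. The second question is whether Brenier's scheme produces the entropy solution. McCann and Puel \cite{MP} obtained solutions as limits of the scheme in a bounded domain, for data bounded away from zero and infinity. This excludes fronts moving into vacuum. To our knowledge, time regularity for general data, convergence of the scheme with vacuum, and the identification of its limit have remained open.

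We answer both questions for the Cauchy problem. Theorem \ref{thm:main} shows that, for every nonnegative $u_0\in L^1(\R^n)$ of mass $M$,
\[
 \|Du(t)\|(\R^n)\le M\Big(1+\frac nt\Big)\quad\text{and}\quad
 \|u(t)-u(s)\|_1\le 4nM\log\frac ts,\qquad 0<s<t.
\]
Hence $\partial_tu$ is a Radon measure in $Q$. Its singular part equals $|D^su|$, so jumps and Cantor parts alike move at speed one (Corollary \ref{cor:fronts}). Theorem \ref{thm:JKO} shows that Brenier's scheme converges to this solution for every datum with finite entropy and first moment. The constant $n$ above is optimal, and in Theorem \ref{thm:dirac} this yields uniqueness of the solution starting from a Dirac mass. We do not treat bounded domains or general measures as data.

Our starting point is an idea of Elenius \cite{Ele} for $L^2$ gradient flows of linear growth. He integrates the Anzellotti pairing \cite{Anz} by parts in time and equates it with the sum of the integrand and its convex conjugate. The resulting condition needs no time regularity, and it behaves well under weak limits of the flux. We transfer this to \eqref{RHE}, with $u\log u-u$ in place of $u^2/2$. We find that this one condition can replace the whole family of entropy inequalities. It forces the Fenchel gap of a mollified solution to vanish in the limit, and the comparison principle then follows without doubling of variables.

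Several other ingredients have precedents. Mollifying the continuity equation to obtain a chain rule is standard for Wasserstein gradient flows \cite{AGS}. Relative entropies of the form $v\theta(u/v)$ are a familiar tool for linear equations \cite{MMP}. The identity behind our time regularity is a computation of Bakry--\'Emery type \cite{BE}. The monotonicity of the generalized Fisher information appearing in it is known, see Caillet and Santambrogio \cite{CS}. What we exploit is the term that it dissipates.

\section{Preliminaries}
We write $Q_{s,t}=\R^n\times(s,t)$, $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, and $L^1_+$ for the nonnegative functions in $L^1(\R^n)$. The operators $D$, $\nabla$ and $\div$ act in $x$. We fix cutoff functions $\chi_R(x)=\chi(x/R)$, where $\chi\in C_0^\infty(B_2)$ is radially nonincreasing and equals one on $B_1$.

\subsection{Functions of bounded variation}
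See \cite{AFP} for the facts in this subsection. Let $0\le u\in L^1_{\loc}(Q)$. If $Du$ is a Radon measure in $Q$, we write $Du=\nabla u\,\mathcal L^{n+1}+D^su$ for its Lebesgue decomposition, and
\[
 \cA_u=\sqrt{u^2+|\nabla u|^2}\,\mathcal L^{n+1}+|D^su|
\]
for the total variation of $(u\mathcal L^{n+1},Du)$. For open $U\subset Q$,
\begin{equation}\label{dual}
 \cA_u(U)=\sup\Big\{\iint u(X_0+\div X)\dx\dt:\ (X_0,X)\in C_0^\infty(U;\R^{1+n}),\ X_0^2+|X|^2<1\Big\}.
\end{equation}
Conversely, if the supremum is finite, then $Du$ is a finite measure on $U$. For $0\le\varphi\in C_0^\infty(Q)$, the integral $\int\varphi\,d\cA_u$ is lower semicontinuous under convergence in $L^1_{\loc}(Q)$. If $|Du|(Q_{s,t})<\infty$, then $Du=Du(\tau)\otimes d\tau$ on $Q_{s,t}$. Finally, the Sobolev and H\"older inequalities give
\begin{equation}\label{GN}
 \|f\|_q^q\le C\|f\|_1^{1/n}\|Df\|(\R^n),\qquad q=\frac{n+1}n,\quad f\in\BV(\R^n).
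\end{equation}

\subsection{The Fenchel gap and the entropy}
For $p,V\in\R^n$ with $|V|\le1$, let
\[
 g(p,V)=\sqrt{1+|p|^2}-\sqrt{1-|V|^2}-V\cdot p=c^*(p)+c(V)-V\cdot p.
\]
By the Cauchy--Schwarz inequality in $\R^{1+n}$, we have $g\ge0$, with equality exactly when $V=p/\sqrt{1+|p|^2}$. Consequently
\begin{equation}\label{mono}
\begin{split}
 (V_1-V_2)\cdot(p_1-p_2)&=g(p_1,V_2)+g(p_2,V_1)-g(p_1,V_1)-g(p_2,V_2)\\
 &\ge-g(p_1,V_1)-g(p_2,V_2).
\end{split}
\end{equation}
On the cone $\{(s,z):|z|\le s\}$ we use the continuous functions
\[
 B(s,z)=\sqrt{s^2-|z|^2},\qquad \eta(s)=s\log s-s,\qquad z\log s,
\]
all of which are set to zero at $s=0$. The function $B$ is concave, and $0\le B(s,z)\le s$.

For $f\in L^1_+$ with finite first moment, let $\cH(f)=\int f\log f\dx\in(-\infty,\infty]$.

\begin{lemma}\label{lem:entropy}
Let $K=\{f\in L^1_+:\int f\dx=M,\ \int|x|f\dx\le m\}$.
\begin{enumerate}[(i)]
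\item For $f\in K$ we have $\int f|\log f|\dx\le\cH(f)+C(n,m)$.
\item In the weak topology of $L^1$, the functional $\cH$ is sequentially lower semicontinuous on $K$, and its sublevel sets in $K$ are sequentially compact.
\item If $f_j\rightharpoonup f$ in $K$ and $\limsup_j\cH(f_j)\le\cH(f)<\infty$, then $f_j\to f$ in $L^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a>0$, distinguishing whether $f\ge e^{-|x|^a}$ gives $f(\log f)_-\le|x|^af+Ce^{-|x|^a/2}$. The choice $a=1$ proves (i). The choice $a=1/2$ shows that $f(\log f)_-$ has uniformly small tails for $f\in K$. Then (ii) follows from convexity and the Dunford--Pettis theorem. Since $\eta''(s)=1/s$,
\[
 \frac14\int\frac{(f_j-f)^2}{f_j+f}\dx\le\cH(f_j)+\cH(f)-2\cH\Big(\frac{f_j+f}2\Big).
\]
The upper limit of the right-hand side is nonpositive by (ii), and the Cauchy--Schwarz inequality gives (iii).
\end{proof}

\subsection{Definition of weak and variational solutions}
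We call $(u,z)$ an \emph{admissible pair} if $0\le u\in L^\infty(0,\infty;L^1(\R^n))$, the field $z:Q\to\R^n$ is measurable with $|z|\le u$,
\[
 \partial_tu=\div z\quad\text{in the sense of distributions in }Q,
\]
and $|Du|(Q_{s,t})<\infty$ whenever $0<s<t<\infty$. By cutting off and mollifying, for every bounded Lipschitz function $\psi$ we have
\begin{equation}\label{cont}
 \frac d{dt}\int u\psi\dx=\int(u\,\partial_t\psi-z\cdot\nabla\psi)\dx
\end{equation}
in the sense of distributions. In particular the mass is constant in time. By \eqref{GN}, $u$ and $z$ belong to $L^q(Q_{s,t})$, so $\eta(u)$ and $z\log u$ are locally integrable. The \emph{defect} of the pair is the distribution
\begin{equation}\label{defect}
 \langle\cG,\varphi\rangle=\int\varphi\,d\cA_u-\iint\varphi B(u,z)\dx\dt-\iint\big(\eta(u)\partial_t\varphi-\log u\ z\cdot\nabla\varphi\big)\dx\dt .
\end{equation}
If $u$ is smooth and positive, the last integral equals $\iint\varphi\,z\cdot\nabla\log u\dx\dt$. In general it is a substitute for the pairing of $z$ with $D\log u$. The following definition is modelled on the pairing condition in \cite{Ele}.

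\begin{definition}\label{def:weak}
A function $u$ is a \emph{weak solution} of \eqref{RHE} if there is $z$ such that $(u,z)$ is admissible and $\cG=0$. It has initial datum $u_0\in L^1_+$ if $\frac1h\int_0^h\|u(t)-u_0\|_1\dt\to0$ as $h\to0$.
\end{definition}

The next definition is De Giorgi's energy--dissipation inequality for Brenier's gradient flow.

\begin{definition}\label{def:var}
Let $u_0\in L^1_+$ satisfy
\begin{equation}\label{data}
 \int u_0\,(|x|+|\log u_0|)\dx<\infty .
\end{equation}
A weakly continuous map $u:[0,\infty)\to L^1_+$ with $u(0)=u_0$ is a \emph{variational solution} if there is $z$ such that $(u,z)$ is admissible and, for a.e. $t>0$,
\begin{equation}\label{EDI}
 \cH(u(t))+\cA_u(Q_{0,t})-\iint_{Q_{0,t}}B(u,z)\dx\,d\tau\le\cH(u_0).
\end{equation}
\end{definition}
Here $\cH(u(t))$ is well defined, because \eqref{cont} with $\psi=\min(|x|,R)$ gives
\begin{equation}\label{moment}
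 \int|x|u(t)\dx\le\int|x|u_0\dx+t\|u_0\|_1 .
\end{equation}

\section{Approximation results}
\subsection{Mollification in space}
Let $\rho_\epsilon$ be a standard mollifier on $\R^n$. For an admissible pair we put
\[
 u_\epsilon=\rho_\epsilon*u+\epsilon,\qquad z_\epsilon=\rho_\epsilon*z,\qquad
 G_\epsilon=u_\epsilon\,g\Big(\frac{\nabla u_\epsilon}{u_\epsilon},\frac{z_\epsilon}{u_\epsilon}\Big)\ge0 .
\]
Then $|z_\epsilon|\le u_\epsilon$, $u_\epsilon\ge\epsilon$ and $\partial_tu_\epsilon=\div z_\epsilon$. All spatial derivatives of $u_\epsilon$ and $z_\epsilon$ are bounded. Hence $u_\epsilon$ is Lipschitz in $(x,t)$ and the chain rule applies to it.

\begin{lemma}\label{lem:gap}
Let $(u,z)$ be admissible and $0\le\varphi\in C_0^\infty(Q)$. Then
\[
 \lim_{\epsilon\to0}\iint\varphi G_\epsilon\dx\dt=\langle\cG,\varphi\rangle .
\]
In particular $\cG$ is a nonnegative Radon measure. If $\cG=0$, then $G_\epsilon\to0$ in $L^1_{\loc}(Q)$ and
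\begin{equation}\label{flux}
 z=\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\quad\text{a.e. in }\{u>0\}.
\end{equation}
\end{lemma}
\begin{proof}
The chain rule gives $\partial_t\eta(u_\epsilon)=\div(z_\epsilon\log u_\epsilon)-z_\epsilon\cdot\nabla u_\epsilon/u_\epsilon$. Therefore
\begin{align*}
 \iint\varphi G_\epsilon\dx\dt&=\iint\varphi\Big(\sqrt{u_\epsilon^2+|\nabla u_\epsilon|^2}-B(u_\epsilon,z_\epsilon)\Big)\dx\dt\\
 &\quad-\iint\big(\eta(u_\epsilon)\partial_t\varphi-\log u_\epsilon\ z_\epsilon\cdot\nabla\varphi\big)\dx\dt .
\end{align*}
We have $\sqrt{u_\epsilon^2+|\nabla u_\epsilon|^2}\le\rho_\epsilon*\cA_u+\epsilon$. Together with lower semicontinuity, this shows that the term with the square root tends to $\int\varphi\,d\cA_u$. The other terms are continuous functions of $(u_\epsilon,z_\epsilon)$, bounded by $C(1+u_\epsilon^q)$. They converge because $(u_\epsilon,z_\epsilon)\to(u,z)$ in $L^q_{\loc}(Q)$.

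By differentiation of measures on almost every time slice, $(u_\epsilon,\nabla u_\epsilon,z_\epsilon)\to(u,\nabla u,z)$ a.e. If $\cG=0$, Fatou's lemma thus gives $g(\nabla u/u,z/u)=0$ a.e. in $\{u>0\}$. This is \eqref{flux}.
\end{proof}
Since $z=0$ where $u=0$, a weak solution determines its flux and solves \eqref{RHE} in the sense of distributions.

\subsection{Smooth solutions}
The class
\[
 \mathcal D=\big\{f+\delta e^{-\sqrt{1+|x|^2}}:\ 0\le f\in C_0^\infty(\R^n),\ \delta>0\big\}
\]
is dense in $L^1_+$. We write $\Phi(p)=\sqrt{1+|p|^2}$.

\begin{lemma}\label{lem:smooth}
For $u_0\in\mathcal D$, equation \eqref{RHE} has a smooth solution $u=e^w$ on $\R^n\times[0,\infty)$ with $u(0)=u_0$. On each $\R^n\times[0,T]$, all derivatives of $w$ of positive order are bounded and $u\le C_Te^{-|x|}$. The function $u$ is a weak solution.
\end{lemma}
\begin{proof}
In terms of $w$, the equation reads
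\begin{equation}\label{logeq}
 \partial_tw=\div D\Phi(\nabla w)+h(\nabla w),\qquad h(p)=D\Phi(p)\cdot p .
\end{equation}
All derivatives of $w_0=\log u_0$ of positive order are bounded. Let $L=\|\nabla w_0\|_\infty$. We modify $\Phi$ and $h$ smoothly outside $B_{L+1}$, so that $h$ has compact support and the eigenvalues of $D^2\Phi$ lie between two positive constants. For $\Phi$ it suffices to add a convex radial function that vanishes on $B_{L+1}$ and is a quadratic polynomial in $|p|$ for large $|p|$.

The modified equation for $w-w_0$ is uniformly parabolic, has smooth structure functions that are uniform in $x$, and has zero initial values. By \cite[Chapter V, Theorem 8.1]{LSU} it has a solution that is bounded in $C^{2+\beta,1+\beta/2}(\R^n\times[0,T])$ for each $T$. Schauder estimates bound the higher derivatives. For a unit vector $e$, the bounded function $\partial_ew$ solves a linear parabolic equation with bounded coefficients and no term of order zero. The maximum principle gives $|\nabla w|\le L$, so $w$ solves the unmodified equation \eqref{logeq}.

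The decay of $u$ follows from the boundedness of $w-w_0$. With $z=uD\Phi(\nabla w)$, the pair $(u,z)$ is admissible, and $\cG=u\,g(\nabla w,z/u)=0$.
\end{proof}

\section{Comparison principle}
\begin{theorem}\label{thm:comp}
Let $u$ and $v$ be weak solutions. Then $t\mapsto\|(u-v)_+(t)\|_1$ agrees a.e. with a nonincreasing function. If $u$ and $v$ have initial data $u_0$ and $v_0$, then
\[
 \|(u-v)_+(t)\|_1\le\|(u_0-v_0)_+\|_1\quad\text{for a.e. }t>0 .
\]
\end{theorem}
\begin{proof}
Let $z$ and $y$ be the fluxes of $u$ and $v$, and let $G_\epsilon^u$ and $G_\epsilon^v$ be the corresponding gaps. Fix $0<\delta<1$ and a smooth convex function $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta'=1$ on $[1+\delta,\infty)$. Then $0\le\theta'(r)\le1$ and $|\theta(r)-r\theta'(r)|\le2$. Hence $\Theta(a,b)=b\,\theta(a/b)$ extends to a Lipschitz function on $[0,\infty)^2$, and
\begin{equation}\label{Theta}
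 |\Theta(a,b)-(a-b)_+|\le\delta b .
\end{equation}
With $r=u_\epsilon/v_\epsilon$, the chain rule gives
\[
 \partial_t\Theta(u_\epsilon,v_\epsilon)=\div J_\epsilon-\theta''(r)\,\nabla r\cdot(z_\epsilon-ry_\epsilon),\qquad
 J_\epsilon=\theta'(r)z_\epsilon+\big(\theta(r)-r\theta'(r)\big)y_\epsilon .
\]
By \eqref{mono},
\[
 \nabla r\cdot(z_\epsilon-ry_\epsilon)=r\,u_\epsilon\Big(\frac{\nabla u_\epsilon}{u_\epsilon}-\frac{\nabla v_\epsilon}{v_\epsilon}\Big)\cdot\Big(\frac{z_\epsilon}{u_\epsilon}-\frac{y_\epsilon}{v_\epsilon}\Big)\ge-r\,G^u_\epsilon-r^2G^v_\epsilon .
\]
Since $\theta''$ is supported in $[1,2]$, we obtain
\[
 \partial_t\Theta(u_\epsilon,v_\epsilon)\le\div J_\epsilon+4\|\theta''\|_\infty(G^u_\epsilon+G^v_\epsilon),\qquad|J_\epsilon|\le2(u_\epsilon+v_\epsilon).
\]
We test this with $\zeta(t)\chi_R(x)$, where $0\le\zeta\in C_0^\infty(0,\infty)$, and let $\epsilon\to0$. The gaps disappear by Lemma \ref{lem:gap}, so that
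\[
 -\iint\Theta(u,v)\,\zeta'\chi_R\dx\dt\le\frac CR\iint\zeta\,(u+v)\dx\dt .
\]
Letting $R\to\infty$ and then $\delta\to0$, we infer from \eqref{Theta} that $-\int\zeta'\|(u-v)_+\|_1\dt\le0$. This is the first claim. The second follows by averaging over the earlier time in $(0,h)$ and letting $h\to0$.
\end{proof}

\section{Existence and time regularity}
\subsection{Estimates for smooth solutions}
\begin{proposition}\label{prop:est}
Let $u=e^w$ be as in Lemma \ref{lem:smooth}, with mass $M$. Put
\[
 V=D\Phi(\nabla w),\qquad\kappa=\div V,\qquad I(t)=\int u\,(\Phi(\nabla w)-1)\dx .
\]
Then $I$ is nonincreasing and, for $t>0$ and $s\ge0$,
\begin{equation}\label{est1}
 I(t)\le\frac{nM}t,\qquad\iint_{Q_{s,\infty}}u\kappa^2\dx\dt\le nI(s).
\end{equation}
Moreover,
\begin{equation}\label{est2}
 \|\partial_tu(t)\|_1\le\min\bigg\{\frac{4nM}t,\ 2\sqrt{\frac{nMI(0)}t}\bigg\}.
\end{equation}
\end{proposition}
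\begin{proof}
Lemma \ref{lem:smooth} justifies all integrations by parts. We sum over repeated indices. From $\partial_tu=\div(uV)$, $\partial_tw=\kappa+V\cdot\nabla w$ and conservation of mass,
\begin{align*}
 I'&=-\int uV\cdot\nabla\big(\Phi(\nabla w)\big)\dx+\int uV\cdot\nabla(\kappa+V\cdot\nabla w)\dx\\
 &=\int\big(uV_j\,\partial_j\partial_iV_i+\partial_iu\ V_j\,\partial_jV_i\big)\dx=-\int u\,\partial_iV_j\,\partial_jV_i\dx .
\end{align*}
In the second step the two terms $uV_iV_j\partial_i\partial_jw$ cancel. The matrix $(\partial_jV_i)$ equals $PD^2w$, where $P=D^2\Phi(\nabla w)$ is positive definite. It is therefore similar to the symmetric matrix $N=P^{1/2}D^2w\,P^{1/2}$. Thus $\partial_iV_j\,\partial_jV_i=\tr N^2\ge\kappa^2/n$, and
\begin{equation}\label{bochner}
 I'\le-\frac1n\int u\kappa^2\dx .
\end{equation}
This gives the monotonicity of $I$ and the second estimate in \eqref{est1}.

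Next, $D\Phi(p)\cdot p=\Phi(p)-1/\Phi(p)\ge\Phi(p)-1\ge0$. Hence $V\cdot\nabla u\ge0$ and
\begin{equation}\label{CS}
 I\le\int V\cdot\nabla u\dx=-\int u\kappa\dx\le\int u|\kappa|\dx\le\Big(M\int u\kappa^2\dx\Big)^{1/2}.
\end{equation}
With \eqref{bochner} this gives $I'\le-I^2/(nM)$, and so $I(t)\le nM/t$.

Since $\partial_tu=u\kappa+V\cdot\nabla u$, estimate \eqref{CS} also yields $\|\partial_tu\|_1^2\le4M\int u\kappa^2\dx$. Theorem \ref{thm:comp}, applied to $u$ and its time translates, shows that $\|\partial_tu(t)\|_1$ is nonincreasing. Therefore
\[
 (t-s)\|\partial_tu(t)\|_1^2\le4M\iint_{Q_{s,t}}u\kappa^2\dx\,d\tau\le4nMI(s),\qquad0\le s<t.
\]
The choices $s=t/2$ and $s=0$ prove \eqref{est2}.
\end{proof}

\subsection{General initial data}
\begin{theorem}\label{thm:main}
Let $u_0\in L^1_+$ and $M=\|u_0\|_1$. There is a unique weak solution $u$ with initial datum $u_0$. It belongs to $C([0,\infty);L^1(\R^n))$ and has the following properties for $0<s<t$.
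\begin{enumerate}[(i)]
\item $\|Du(t)\|(\R^n)\le M(1+n/t)$.
\item $\|u(t)-u(s)\|_1$ and $|\partial_tu|(Q_{s,t})$ are at most $4nM\log(t/s)$. In particular $u\in\BV(Q_{s,t})$.
\item There is a function $k$ on $Q$ with $\iint_{Q_{s,\infty}}k^2\dx\dt\le n^2M/s$ such that, as measures,
\begin{equation}\label{structure}
 \partial_tu=\cA_u+\big(\sqrt u\,k-B(u,z)\big)\mathcal L^{n+1}.
\end{equation}
\item If $u_0\in\BV(\R^n)$, then $u\in\BV(Q_{0,t})$ and $|\partial_tu|(Q_{0,t})\le4\sqrt{nMt\,\|Du_0\|(\R^n)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Uniqueness follows from Theorem \ref{thm:comp}. Choose $u_{0,j}\in\mathcal D$ with $u_{0,j}\to u_0$ in $L^1$. If $u_0\in\BV(\R^n)$, we also arrange that $\|\nabla u_{0,j}\|_1\to\|Du_0\|(\R^n)$. Let $u_j$ be the solutions from Lemma \ref{lem:smooth}, with $M_j$, $V_j$, $\kappa_j$ and $I_j$ as in Proposition \ref{prop:est}.

By Theorem \ref{thm:comp}, $u_j(t)\to u(t)$ in $L^1$, uniformly in $t\ge0$, for some $u\in C([0,\infty);L^1)$. We have $I_j\le\|\nabla u_j\|_1\le I_j+M_j$. Thus (i), (ii) and (iv) follow from Proposition \ref{prop:est} by lower semicontinuity.

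It remains to show that $u$ is a weak solution and to prove (iii). By \eqref{GN}, the sequence $u_j$ is bounded in $L^q(Q_{s,t})$ for $0<s<t$. Hence $u_j\log u_j\to u\log u$ in $L^1_{\loc}(Q)$. Put $b_j=\sqrt{1-|V_j|^2}$. Along a subsequence, $(V_j,b_j)$ converges weakly* in $L^\infty(Q)$ to some $(V,b)$ with $|V|^2+b^2\le1$. With $z=uV$, the pair $(u,z)$ is admissible and $ub\le B(u,z)$.

Let $0\le\varphi\in C_0^\infty(Q)$. Since the defect of $u_j$ vanishes,
\[
 \int\varphi\,d\cA_{u_j}=\iint\big(\varphi\,u_jb_j+\eta(u_j)\partial_t\varphi-u_j\log u_j\ V_j\cdot\nabla\varphi\big)\dx\dt .
\]
Each term on the right is the product of a strongly convergent factor and a weakly* convergent one. Passing to the limit and using \eqref{defect}, we obtain
\[
 \int\varphi\,d\cA_u\le\lim_{j\to\infty}\int\varphi\,d\cA_{u_j}=\int\varphi\,d\cA_u-\langle\cG,\varphi\rangle-\iint\varphi\,\big(B(u,z)-ub\big)\dx\dt .
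\]
Both subtracted terms are nonnegative, the first by Lemma \ref{lem:gap}. So both vanish. This proves that $\cG=0$, that $ub=B(u,z)$, and that $\cA_{u_j}\to\cA_u$ in the sense of distributions. In particular $u$ is a weak solution.

Finally, put $k_j=\sqrt{u_j}\,\kappa_j$. The smooth solutions satisfy
\[
 \partial_tu_j=V_j\cdot\nabla u_j+u_j\kappa_j=\sqrt{u_j^2+|\nabla u_j|^2}-u_jb_j+\sqrt{u_j}\,k_j .
\]
By \eqref{est1}, a subsequence of $k_j$ converges weakly in every $L^2(Q_{s,\infty})$ to a function $k$ with the bound in (iii). Since $\sqrt{u_j}\to\sqrt u$ in $L^2_{\loc}(Q)$, we obtain \eqref{structure} in the limit.
\end{proof}

We denote the solution in Theorem \ref{thm:main} by $S(t)u_0$. By Theorem \ref{thm:comp}, $S$ is a semigroup of contractions on $L^1_+$.

\begin{corollary}\label{cor:fronts}
The singular part of $\partial_tu$ equals $|D^su|$. In particular, let the normal $\nu=(\nu_x,\nu_t)$ to the jump set of $u\in\BV_{\loc}(Q)$ point towards the larger trace. Then $\nu_t=|\nu_x|$ almost everywhere on the jump set with respect to $n$-dimensional Hausdorff measure. That is, every front advances into the region of lower density with normal speed one.
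\end{corollary}
\begin{proof}
Take singular parts in \eqref{structure}. On the jump set, the measures $\partial_tu$ and $|D^su|$ have the densities $(u^+-u^-)\nu_t$ and $(u^+-u^-)|\nu_x|$ with respect to Hausdorff measure.
\end{proof}

\subsection{Entropy solutions}
We use the following result of \cite{ACM05}. For every $u_0\in L^1_+\cap L^\infty(\R^n)$ there is a unique entropy solution of \eqref{RHE}. It is continuous in time with values in $L^1$, and any two entropy solutions satisfy $\|u(t)-v(t)\|_1\le\|u_0-v_0\|_1$.

\begin{corollary}\label{cor:entropy}
If $u_0\in L^1_+\cap L^\infty(\R^n)$, then $S(t)u_0$ is the entropy solution. Thus Theorem \ref{thm:main} and Corollary \ref{cor:fronts} hold for all entropy solutions.
\end{corollary}
\begin{proof}
The entropy inequalities of \cite{ACM05} are the relaxed form of the identities obtained by testing \eqref{RHE} with $\varphi\,T_1(u)T_2(u)$, where $T_1$ and $T_2$ are Lipschitz truncations. The solutions in Lemma \ref{lem:smooth} are smooth and positive, and they decay exponentially with all their derivatives. For them this test is legitimate and the inequalities hold with equality, so they are entropy solutions. Hence the two solution operators agree on $\mathcal D$. Both are contractions in $L^1$, and $\mathcal D$ is dense.
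\end{proof}

\section{Variational solutions and equivalence}
Throughout this section $u_0$ satisfies \eqref{data} and $M=\|u_0\|_1$.

\begin{proposition}\label{prop:varweak}
A variational solution is a weak solution with initial datum $u_0$. It satisfies \eqref{EDI} with equality for a.e. $t$.
\end{proposition}
\begin{proof}
Since $\cA_u\ge u\mathcal L^{n+1}\ge B(u,z)\mathcal L^{n+1}$, inequality \eqref{EDI} gives $\cH(u(t))\le\cH(u_0)$ for a.e. $t$. By \eqref{moment} and Lemma \ref{lem:entropy}, we have $u\log u\in L^1(Q_{0,T})$ for every $T$. By the same lemma, $\cH(u(s))\to\cH(u_0)$ and $u(s)\to u_0$ in $L^1$ as $s\to0$ outside a null set. In particular the initial datum is attained.

We insert $\varphi=\zeta(t)\chi_R(x)$ with $0\le\zeta\in C_0^\infty(0,\infty)$ in \eqref{defect} and let $R\to\infty$. The term containing $\nabla\chi_R$ is bounded by $CR^{-1}\iint\zeta\,u|\log u|\dx\dt$, and it disappears. Letting $\zeta$ approach the characteristic function of an interval, we find for a.e. $0<s<t$ that
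\[
 \cG(Q_{s,t})=\cH(u(t))-\cH(u(s))+\cA_u(Q_{s,t})-\iint_{Q_{s,t}}B(u,z)\dx\,d\tau .
\]
Letting $s\to0$ shows that $\cG(Q_{0,t})$ is the left-hand side of \eqref{EDI} minus the right-hand side. This difference is nonpositive, whereas $\cG\ge0$ by Lemma \ref{lem:gap}. Both claims follow.
\end{proof}

We turn to Brenier's scheme. For $\tau>0$ and $f_1,f_2\in L^1_+$ of mass $M$, let
\[
 \mathcal T_\tau(f_1,f_2)=\min_\gamma\int\tau\,c\Big(\frac{y-x}\tau\Big)\,d\gamma(x,y).
\]
Here $c$ is the cost \eqref{cost}, and $\gamma$ ranges over the nonnegative measures with marginals $f_1$ and $f_2$. Set $u^0=u_0$, and let $u^{m+1}$ minimize
\[
 f\mapsto\cH(f)+\mathcal T_\tau(u^m,f).
\]
If $\mathcal T_\tau(u^m,f)<\infty$, then the first moment of $f$ exceeds that of $u^m$ by at most $\tau M$. A minimizer therefore exists by Lemma \ref{lem:entropy} and the lower semicontinuity of $\mathcal T_\tau$. It is unique by strict convexity. We put $u^\tau(t)=u^m$ for $m\tau\le t<(m+1)\tau$.

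\begin{theorem}\label{thm:JKO}
As $\tau\to0$, the functions $u^\tau$ converge to $u(t)=S(t)u_0$. The convergence is weak in $L^1(\R^n)$ for every $t$, and strong in $L^1(Q_{0,T})$ for every $T$. The limit is a variational solution.
\end{theorem}
\begin{proof}
Let $\gamma^m$ be an optimal plan from $u^m$ to $u^{m+1}$, with disintegration $\gamma^m=u^m(x)\dx\otimes\gamma^m_x$. Define
\[
 z^m(x)=-u^m(x)\int\frac{y-x}\tau\,d\gamma^m_x(y),
\]
and let $z^\tau$ be the piecewise constant interpolant. Then $|z^m|\le u^m$, and Jensen's inequality gives
\begin{equation}\label{jensen}
 \tau\int\big(u^m-B(u^m,z^m)\big)\dx\le\mathcal T_\tau(u^m,u^{m+1}).
\end{equation}
Since $|y-x|\le\tau$ on the support of $\gamma^m$, for $\psi\in C_0^\infty(\R^n)$ we have
\begin{equation}\label{disc}
 \Big|\int\psi\,(u^{m+1}-u^m)\dx+\tau\int z^m\cdot\nabla\psi\dx\Big|\le\tau^2M\|D^2\psi\|_\infty .
\end{equation}

Comparison with $f=u^m$ shows that $\cH(u^m)\le\cH(u_0)$ for all $m$. By Lemma \ref{lem:entropy}, the functions $u^\tau(t)$ with $t\le T$ lie in a fixed weakly compact subset of $L^1$. By \eqref{disc} and the Arzel\`a--Ascoli argument, every sequence $\tau\to0$ has a subsequence such that $u^\tau(t)\rightharpoonup u(t)$ for all $t$. The limit is weakly continuous, has mass $M$, and satisfies $u(0)=u_0$. We may also assume that $z^\tau\rightharpoonup z$ in every $L^1(Q_{0,T})$. Then $|z|\le u$, and \eqref{disc} gives $\partial_tu=\div z$.

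Fix $t>0$, and let $(X_0,X)$ be as in \eqref{dual} for $U=Q_{0,t}$. Write $X^m=X(\cdot,m\tau)$. For small $\tau$, the map $\mathrm{id}+\tau X^m$ is a diffeomorphism. The image $f$ of $u^m$ under this map satisfies
\begin{align*}
 \cH(f)&=\cH(u^m)-\int u^m\log\det(\mathrm{Id}+\tau\nabla X^m)\dx\le\cH(u^m)-\tau\int u^m\div X^m\dx+C\tau^2,\\
 \mathcal T_\tau(u^m,f)&\le\tau\int u^mc(X^m)\dx\le\tau\int u^m\big(1-X_0(\cdot,m\tau)\big)\dx,
\end{align*}
where $C$ depends only on $X$ and $M$. We use $f$ as a competitor for $u^{m+1}$, apply \eqref{jensen}, and sum over $0\le m<\lfloor t/\tau\rfloor$. This yields
\[
 \cH(u^\tau(t))+\iint_{Q_{0,t}}\big(u^\tau(X_0+\div X)-B(u^\tau,z^\tau)\big)\dx\,ds\le\cH(u_0)+C'\tau,
\]
with $C'$ independent of $\tau$. The functional $\iint B\dx\,ds$ is concave and strongly continuous on the cone $\{|z|\le u\}$ in $L^1$, so it is weakly upper semicontinuous. We let $\tau\to0$ along the subsequence and then take the supremum over $(X_0,X)$. By \eqref{dual},
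\begin{equation}\label{limsup}
 \limsup_{\tau\to0}\cH(u^\tau(t))+\cA_u(Q_{0,t})-\iint_{Q_{0,t}}B(u,z)\dx\,ds\le\cH(u_0).
\end{equation}
By Lemma \ref{lem:entropy}, the first term is at least $\cH(u(t))>-\infty$. Thus $(u,z)$ is admissible and $u$ is a variational solution.

Proposition \ref{prop:varweak} and Theorem \ref{thm:main} now give $u(t)=S(t)u_0$ for a.e. $t$, and hence for all $t$ by weak continuity. For a.e. $t$, equality in \eqref{EDI} together with \eqref{limsup} gives $\limsup\cH(u^\tau(t))\le\cH(u(t))$. Then $u^\tau(t)\to u(t)$ in $L^1$ by Lemma \ref{lem:entropy}(iii), and dominated convergence gives convergence in $L^1(Q_{0,T})$. The limit does not depend on the subsequence, so the whole family converges.
\end{proof}

Combining this theorem with Proposition \ref{prop:varweak} and Corollary \ref{cor:entropy}, we arrive at the following equivalence.

\begin{corollary}
If $u_0$ satisfies \eqref{data}, then there is exactly one variational solution, and it is the weak solution. If in addition $u_0$ is bounded, then it is also the entropy solution.
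\end{corollary}

\section{The fundamental solution}
Let $u$ be any weak solution, with no initial datum prescribed. If $s$ is a Lebesgue point of $t\mapsto u(t)\in L^1$, then $u(\cdot+s)$ is a weak solution with initial datum $u(s)$. Hence $u$ has a representative in $C((0,\infty);L^1)$ with $u(t)=S(t-s)u(s)$ for $0<s<t$. We always use this representative. Letting $s\to0$, we see that it satisfies Theorem \ref{thm:main}(i), with $M$ equal to its mass.

\begin{theorem}\label{thm:dirac}
For each $M>0$ there is exactly one weak solution such that $u(t)\to M\delta_0$ as $t\to0$, in duality with bounded continuous functions. The function $u(t)$ is supported in $\overline B_t$, and
\begin{equation}\label{flat}
 \lim_{t\to0}\Big\|u(t)-\frac M{|B_t|}\mathbf 1_{B_t}\Big\|_1=0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $\beta\ge0$ be bounded, Lipschitz and nondecreasing, and zero on $(-\infty,R]$ for some $R>0$. By \eqref{cont} and $|z|\le u$, for every weak solution the function
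\begin{equation}\label{cone}
 t\mapsto\int u(t)\,\beta(|x|-t)\dx\quad\text{is nonincreasing.}
\end{equation}

For existence, let $u_j(t)=S(t)(M\rho_{1/j})$. By \eqref{cone}, $u_j(t)$ is supported in $\overline B_{t+1/j}$. By Theorem \ref{thm:main}(i) and (ii) and the compactness theorem in $\BV$, a subsequence converges in $L^1$, locally uniformly in $t>0$. The limit satisfies $u(t)=S(t-s)u(s)$ for $0<s<t$, so it is a weak solution. Since $u(t)$ has mass $M$ and is supported in $\overline B_t$, it tends to $M\delta_0$.

Now let $u$ be any weak solution with $u(t)\to M\delta_0$. Its mass is $M$. The function in \eqref{cone} tends to zero as $t\to0$, for every $R>0$. Hence $u(t)$ is supported in $\overline B_t$.

The rescaled function $f_t(x)=t^nu(tx,t)$ has mass $M$ and is supported in $\overline B_1$. Theorem \ref{thm:main}(i) gives $\|Df_t\|(\R^n)\le nM+tM$. On the other hand,
\begin{equation}\label{lower}
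 nM=\int f_t\div x\dx=-\int x\cdot dDf_t\le\int|x|\,d\|Df_t\| .
\end{equation}
Subtracting, we obtain
\[
 \int_{B_1}(1-|x|)\,d\|Df_t\|\le tM .
\]
The family $(f_t)_{0<t<1}$ is precompact in $L^1$. By the last estimate, every limit point as $t\to0$ has zero gradient in $B_1$. It also vanishes outside $B_1$ and has mass $M$, so it equals $M\mathbf 1_{B_1}/|B_1|$. This proves \eqref{flat}.

If $u$ and $v$ are two such solutions, Theorem \ref{thm:comp} and \eqref{flat} give
\[
 \|u(t)-v(t)\|_1\le\lim_{s\to0}\|u(s)-v(s)\|_1=0 .\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{lower}, the fundamental solution satisfies $\|Du(t)\|(\R^n)\ge nM/t$. By \eqref{flat}, we have $\|u(2t)-u(t)\|_1\to2M(1-2^{-n})$ as $t\to0$. Taking $u(s)$ with small $s$ as initial datum shows that neither the constant $n$ in Theorem \ref{thm:main}(i) nor the rate $1/t$ for the time derivative can be improved.
\end{remark}

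\end{document}
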